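\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\renewcommand{\labelenumi}{\roman{enumi})}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\R{\mathbb{R}}
\newcommand\ee{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Border-collision bifurcations from stable fixed points to universal dynamics throughout open sets of parameters.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A border-collision bifurcation takes place when a fixed point of a piecewise-smooth map meets a switching manifold. We show that one such bifurcation can robustly create all dynamics of a given dimension at once. For every $d_0$ and all large $n$, we construct an open set of parameter values of the $n$-dimensional border-collision normal form on which a stable fixed point bifurcates to a universal map. This means that rescaled iterates approximate every $C^1$ map of the $d_0$-dimensional cube, together with its derivative. The result holds at every point of the open set, not only at generic points, and it survives higher order terms with H\"older derivatives. In particular the bifurcation creates infinitely many chaotic attractors. The proof builds a map containing a small copy of itself in which the errors of the original cancel. Errors in determinants cannot be cancelled and are steered towards zero by a separate argument.
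\end{abstract}

\section{Introduction}

A piecewise-smooth map is defined by different smooth formulas on regions separated by switching manifolds. A {\em border-collision bifurcation} (BCB) occurs when a change of parameter carries a fixed point onto one of these manifolds. BCBs are common in models of switched circuits and of machines with friction \cite{DiBu08}. For continuous maps the leading order terms can generically be brought to a piecewise-linear normal form \cite{NuYo92,Di03,Si16}.

A basic problem is to determine how much can be born in one BCB. A stable fixed point can turn into an attractor of full dimension \cite{Gl15}. Infinitely many stable periodic solutions can coexist at points of codimension three \cite{Si14,SiTu17}. Many chaotic attractors can coexist \cite{PuRo18}, and Simpson \cite{Si22} proved that for each finite $N$ a stable fixed point bifurcates to $N$ chaotic attractors on an open set of parameter values, even in the presence of higher order terms. His open set depends on $N$.

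For smooth maps the strongest form of complexity is {\em universal dynamics}, meaning that rescaled iterates of one map approximate all maps in some class. It was introduced by Bonatti and D\'{\i}az \cite{BoDi03} and Turaev (see \cite{Tu15}), and it goes well beyond the infinitely many sinks of Newhouse \cite{Ne74}. Mints and Turaev \cite{MiTu26} recently obtained it generically in Newhouse domains. These theorems concern residual subsets of open sets of maps. Likewise Berger's theorem on infinitely many sinks at every parameter value \cite{Be16} concerns a residual set of families. In each case the phenomenon is built by infinitely many perturbations.

Here we prove that the border-collision normal form is universal at {\em every} point of an open set, and that higher order terms do not change this. No perturbation is available to us, so the map must remove its own errors. We arrange that near a certain orbit an iterate looks like the map itself, and that the errors in this copy cancel to first order.

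Several ingredients come from other fields. Turing machines were realised as piecewise-affine maps by Moore \cite{Mo90}. Reliability through self-simulation is the idea of G\'acs \cite{Ga86}. Cancelling systematic errors along an Euler circuit of a Cayley graph is due to Viola and Knill \cite{ViKn03}, and was developed into corrected gates, and iterated, in \cite{KhVi09,KhLi10}. We also use nested commutators as in the Solovay--Kitaev algorithm \cite{DaNi06}, Weil's approach to rigidity \cite{We64}, and a covering argument like that for blenders \cite{BoDi96}. Section \ref{sec:embed} resembles the folding of a neural network into one delayed neuron \cite{StRo21}, although our weights do not vary in time.

The paper is arranged as follows. The results are stated in \S\ref{sec:results}. In \S\ref{sec:networks} we introduce compositions of two-piece maps, called networks, and in \S\ref{sec:embed} we find every network inside the normal form. In \S\ref{sec:machines} and \S\ref{sec:program} we build one network that can simulate all others. Sections \ref{sec:lookup}--\ref{sec:matrices} construct simulations that cancel errors. These are combined into a renormalisation step in \S\ref{sec:step}, which is iterated in \S\ref{sec:zero}. The proofs are completed in \S\ref{sec:proof}, and \S\ref{sec:conc} contains closing remarks.

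\section{Main results}
\label{sec:results}

We use the maximum norm on vectors. Fix $\alpha \in (0,1]$. We study continuous maps on $\R^n$ of the form
\begin{equation}
f(x;\mu) = \begin{cases}
C_L x + e_1 \mu + E_L(x;\mu), & x_1 \le 0, \\
C_R x + e_1 \mu + E_R(x;\mu), & x_1 \ge 0.
\end{cases}
\label{eq:f}
\end{equation}
The matrices $C_L$ and $C_R$ have first columns $c^L, c^R \in \R^n$, ones on the superdiagonal, and zeros elsewhere. The terms $E_L$ and $E_R$ are $C^{1,\alpha}$ near $(0;0)$ and are $o(|x|+|\mu|)$. Without them \eqref{eq:f} is the border-collision normal form.

By a {\em Jacobian} of $f^\tau$ at $x$ we mean the product of the Jacobian matrices of the pieces used along the orbit of $x$. Either piece may be used at a point of the switching manifold.

\begin{definition}
The map $f$ is {\em $d_0$-universal} if the following holds for every $C^1$ map $\Phi : [-1,1]^{d_0} \to \R^{d_0}$ and every $\eta > 0$. Put $\hat{\Phi}(y) = (\Phi(y_1,\ldots,y_{d_0}),0) \in \R^n$. There exist $\tau \ge 1$ and an invertible affine map $h$ such that $g = h^{-1} \circ f^\tau \circ h$ satisfies
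\[
|g(y) - \hat{\Phi}(y)| < \eta, \qquad \| J - {\rm D}\hat{\Phi}(y) \| < \eta,
\]
for all $y \in [-1,1]^n$ and all Jacobians $J$ of $g$ at $y$.
\end{definition}

\begin{theorem}
For every $d_0 \ge 1$ and all sufficiently large $n$ there is a non-empty open set $U \subset \R^n \times \R^n$ with the following property. For every map \eqref{eq:f} with $(c^L,c^R) \in U$ there exists $\mu_0 > 0$ such that
\begin{enumerate}
\item if $-\mu_0 < \mu < 0$ then $f$ has an asymptotically stable fixed point, and
\item if $0 < \mu < \mu_0$ then $f$ is $d_0$-universal.
\end{enumerate}
\label{th:main}
\end{theorem}

Thus every $d_0$-dimensional phenomenon that persists under small Lipschitz perturbations occurs, with the other directions contracted, in each of these maps. We give one example. If $\Omega$ is compact and $f^\tau(\Omega) \subset {\rm int}(\Omega)$, we call the forward orbit of $\bigcap_{l \ge 0} f^{l\tau}(\Omega)$ an {\em attracting set}.

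\begin{corollary}
Let $1 \le k < d_0$. In case ii) of Theorem \ref{th:main}, $f$ has infinitely many mutually disjoint attracting sets on which every orbit has $k$ positive Lyapunov exponents, in the sense that a $k$-dimensional space of tangent vectors is stretched exponentially.
\label{co:chaos}
\end{corollary}

\section{Networks and simulations}
\label{sec:networks}

In \S\S\ref{sec:networks}--\ref{sec:step}, $d \ge 6$ is even and $N_0$ is a fixed multiple of $d!$. Certain slopes cannot be corrected, so we carry them as variables. Let
\[
p = (\lambda_0,\ldots,\lambda_5,t), \qquad p^* = (2,2,2,2,2,-1,0), \qquad
\cR = \mathbb{Z} \left[ N_0^{-1}, \lambda_i^{\pm 1}, (\lambda_i-1)^{-1}, t \right].
\]
Elements of $\cR$ can be evaluated at real $p$ near $p^*$. The role of $t$ appears in \S\ref{sec:zero}.

Write $E_{ij}$ for the matrix units, $U_{ij}(s) = I + sE_{ij}$ for $i \ne j$, and $D_i = {\rm diag}(\lambda_i,1,\ldots,1)$. Let $G$ be the group generated by the $D_i$ and the $U_{ij}(s)$ with $s \in \cR$. It contains ${\rm SL}_d(\mathbb{Z}[N_0^{-1}])$, hence $-I$, and it contains each $\lambda_i I$. An affine map is {\em over $\cR$} if its matrix is in $G$ and its constant term has entries in $\mathbb{Q} \otimes \cR$.

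The {\em kink} of slope $\lambda$ is $\kappa(x) = x + (\lambda-1)\max(x_1,0)\,e_1$. Let $\Sigma = \{ x_1 = 0 \}$. A {\em network} is a cyclic list of {\em stages}
\[
F_j(x) = A_j \kappa_j(x) + a_j, \qquad j = 1,\ldots,m,
\]
on $\R^d$, and a {\em pass} is $F_m \circ \cdots \circ F_1$. A network $\cN$ is {\em over $\cR$} if its affine maps are over $\cR$ and each kink has one of the slopes $\lambda_i$. We call $i$ the {\em type} of the kink. Evaluation gives a real network $\cN(p)$.

A {\em gauge change} replaces $F_j$ by $h_{j+1}^{-1} F_j h_j$, where $h_j(x) = (cx_1,\hat{h}(x_2,\ldots,x_d))$ with $c > 0$ and $\hat{h}$ invertible and affine. Such maps commute with every kink.

A {\em script} $w$ is a cyclic word in the symbols $-,+,*$, with one symbol for each stage in a whole number of passes. Replace the kink by its left piece at each $-$ and by its right piece at each $+$. Cutting before each $*$ divides $w$ into {\em segments}, which are the stages of a {\em derived network} $\cN^w$. This makes sense for any real values of the coefficients.

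\begin{definition}
The script $w$ {\em simulates} $\cN'$ at $p$, on radius $R$ and with scale $\rho > 0$, if there are points $c_j \in \Sigma$ such that
\begin{enumerate}
\item the gauge change $y \mapsto c_j + \rho y$ turns $\cN^w(p)$ into $\cN'(p)$, and
\item for $|y| \le R$ the orbit of $c_j + \rho y$ has $x_1 < 0$ at each $-$, and $x_1 > 0$ at each $+$, of the $j^{\rm th}$ segment.
\end{enumerate}
\end{definition}

Simulations can be composed by substituting one script into another, provided the radius of the first contains the orbits used by the second.

A {\em perturbation} of $\cN(p)$ is a real network with matrices $e^{\theta_j}(I+X_j)A_j$, where $\det(I+X_j) = 1$, with constant terms $\tilde{a}_j$, and with slopes multiplied by $e^{r_j}$. We measure it by
\[
\ee = \max \|X_j\|, \quad r = \max |r_j|, \quad
\gamma = \max \left( |\theta_j|, |\tilde{a}_j - a_j| \right), \quad
\Theta = d \sum_j \theta_j \,.
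\]
Thus $\Theta$ is the error in the logarithm of the total determinant. It is unaffected by gauge changes.

\begin{definition}
The map $f$ {\em carries} a real network on radius $R$ with {\em remainder} $(\nu,\zeta)$ if there are invertible affine charts $h_j : \R^d \times \R^{n-d} \to \R^n$ and integers $\tau_j \ge 1$ as follows. For $|x| \le R$ and $|z| \le 1$, the first $\tau_j$ points of the orbit of $h_j(x,z)$ lie strictly on prescribed sides of the switching manifold, except at one prescribed time. Let $F_j^-$ and $F_j^+$ be the compositions that use the left and right piece at that time, written in the charts $h_j$ and $h_{j+1}$. Let $s_j$ be a positive multiple of the first coordinate at that time. In the $C^{1,\alpha}$ norm on this domain:
\begin{enumerate}
\item the $x$-components of $F_j^\pm$ are within $\nu$ of the two pieces of the $j^{\rm th}$ stage,
\item $s_j$ is within $\nu$ of $x_1$, and
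\item the $z$-components of $F_j^\pm$ have norm at most $\zeta$.
\end{enumerate}
\end{definition}

The next observation follows from the chain rule and the strictness of the inequalities in a simulation.

\begin{lemma}
Fix a simulation by $\cN$ at $p$ whose orbits lie in $|x| < R_0$. Suppose $f$ carries a sufficiently small perturbation of $\cN(p)$ on radius $R_0$, with sufficiently small remainder $(\nu,\zeta)$. Then, in the charts $h_j(c_j + \rho y,z)$, $f$ carries the derived network on the radius of the simulation with remainder $(O(\nu),O(\zeta))$.
\label{le:continuity}
\end{lemma}

\section{Every network occurs in the normal form}
\label{sec:embed}

\begin{lemma}
Given a real network and $R_0 > 0$, for all $n$ above a bound depending only on $d$ and $m$ there exists $c \in \R^n$ with the following property. For each $\sigma > 0$ there is a neighbourhood $U$ of $(0,c)$ such that every map \eqref{eq:f} with $(c^L,c^R) \in U$
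\begin{enumerate}
\item has an asymptotically stable fixed point for all small $\mu < 0$, and
\item carries the network on radius $R_0$ with remainder $(\sigma,\sigma)$ for all small $\mu > 0$.
\end{enumerate}
\label{le:embed}
\end{lemma}

\begin{proof}
After scaling $x$ by $|\mu|$, the higher order terms tend to zero in $C^{1,\alpha}$ on bounded sets as $\mu \to 0$. For $c^L = 0$ and $\mu = -1$ the normal form has the fixed point $-e_1$, with nilpotent Jacobian matrix. This persists, which gives i). For ii) it suffices to obtain remainder $(\sigma/2,0)$ for the normal form with $(c^L,c^R) = (0,c)$ and $\mu = 1$.

Let $y_k$ be the first coordinate at time $k$, and call $y_k^+ = \max(y_k,0)$ its output. Then
\[
y_k = 1 + \sum_{l=1}^n c_l \, y_{k-l}^+ \,,
\]
and the state at time $k$ is an affine function of the previous $n$ outputs.

We arrange certain {\em active} times in banks, indexed by $b \in \mathbb{Z}$ and repeating with period $2m$. Each bank has $d$ data slots and three constant slots. Odd banks also have a kink slot. Give the slots of one period distinct powers of $4$ as offsets, the largest being $\bar{o}$. A slot of bank $b$ with offset $o$ occupies the time $bW + o$, where $W = n - \bar{o} > 10\bar{o}$.

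Call a lag $l \in [1,n]$ {\em linked} if it is the difference of two active times. These times lie in the same bank or in adjacent banks. A sum of at most three powers of $4$ determines its terms, so up to periodicity each linked lag belongs to one pair of slots. Suppose for now that inactive times have zero output. We can then choose the linked $c_l$ so that each slot takes any prescribed affine function of the outputs of the previous bank. Give the constant slots the value $1$. Let the data slots of bank $2j$ hold $x$ plus a constant large enough to make them positive. Let bank $2j+1$ copy these and hold $x_1$ in its kink slot. Let bank $2j+2$ hold $F_j(x)$ plus the constant.

At all other lags put $c_l = -\Gamma$. Let $k$ be inactive and let $b$ be the last bank with $bW + \bar{o} < k$. We claim that some constant slot of bank $b$ precedes $k$ by a lag that is not linked. Otherwise there is $\beta \in \{0,1\}$ such that, for each of the three constant offsets $o$,
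\[
k - (b+\beta)W = o + o' - o''
\]
for some linked pair with offsets $o' \ne o''$. If the left side is an offset then $o'' = o$, and $k$ is active. If it is not, then it determines the pair $\{o,o'\}$, which cannot contain three offsets. This proves the claim. So for large $\Gamma$ we have $y_k < 0$ at all inactive times, as supposed.

The state at time $2jW + 2\bar{o} + 1$ depends only on bank $2j$, so it is an injective affine function $\iota_j(x)$. States near $\iota_j(x)$ follow the same signs for $2W$ steps, except at the kink slot. They then lie in the image of $\iota_{j+1}$. Complete each $\iota_j$ to a chart in which the unit of $z$ is very small. Then the $z$-components vanish and the dependence on $z$ is as small as we wish.
\end{proof}

\section{Machines}
\label{sec:machines}

A {\em letter} is an affine map over $\cR$, or a map $P'\kappa P$ with $P,P'$ affine over $\cR$ and $\kappa$ a kink of some type. A {\em machine} has finitely many states, each a copy of $\R^d$. Each state has finitely many compact domains, separated from one another by parallel rational hyperplanes. To each domain is assigned a letter and a target state.

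\begin{lemma}
For every machine there are a network over $\cR$ and affine charts for the states such that, for all $p$ near $p^*$, one pass performs one step of the machine. On each domain the sign of $x_1$ at every stage is non-zero and constant, except at one stage which supplies the kink of the letter, if it has one.
\label{le:machine}
\end{lemma}

\begin{proof}
Choose charts in which the separating hyperplanes are level sets of $x_1$ and the states are far apart. We then have compact sets with disjoint ranges of $x_1$, each to be mapped by its own letter. Place them in $x_1 < 0$, so that the pass can begin with a kink that does nothing. Next translate them all far to the right of their intended images. We treat the sets one at a time, always taking the rightmost set $X$.

For a linear form $\xi \in \{ x_1, x_1 + x_2, \ldots, x_1 + x_d \}$ and $v \in \cR^d$ with $\xi(v) = 1$, we can compose kinks with affine maps to obtain
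\begin{equation}
x \mapsto x + (\lambda - 1) \max(\xi(x) - \vartheta,0)\,v, \qquad \lambda = \lambda_i^{\pm 1}.
\label{eq:move}
\end{equation}
For the exponent $-1$ use $x \mapsto -D_i^{-1}\kappa(-x)$. If the hyperplane $\xi = \vartheta$ separates $X$ from the other sets, then \eqref{eq:move} moves only $X$.

Apply \eqref{eq:move} with $\xi = x_1$ and $\lambda = \lambda_0$, then with $\lambda_0^{-1}$ and a nearby $\vartheta'$. This translates $X$ by $(\vartheta' - \vartheta)(1 - \lambda_0^{-1})v$. By repeating such steps we can translate $X$ by any vector that keeps it to the right of the other sets.

Once $X$ is far to the right, each of our forms $\xi$ separates it from the rest. If $\vartheta$ is chosen next to $X$, then $X$ stays far to the right after \eqref{eq:move}. The matrices obtained include $D_i^{\pm 1}$ and
\[
\left( I + (\lambda_0^{-1}-1)v'\xi \right) \left( I + (\lambda_0-1)v\xi \right) = I + (\lambda_0-1)(v-v')\xi,
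\]
and these generate $G$. Hence we can apply any affine map over $\cR$ to $X$, up to a translation that keeps it on the right. We can likewise apply a kink whose hyperplane cuts $X$.

Finally we use \eqref{eq:move} with $\xi = x_1$ and the negative slope $\lambda_5$ to fold $X$ onto its intended image, having first moved $X$ to the appropriate preimage. This is possible even if the images of different sets overlap. All separations are strict at $p^*$, so they hold near $p^*$.
\end{proof}

Consequently a perturbation of the network with $r = 0$ changes the affine maps in each letter, and changes them in the same way every time that letter is used.

\section{A programmable network}
\label{sec:program}

Let $u_i = \log(\lambda_i/\lambda_0)$ for $i = 1,\ldots,4$. These numbers vanish at $p^*$ and will be used to adjust $\Theta$.

\begin{proposition}
There are a network $\cU$ over $\cR$ containing all six types, a radius $R_0$, and a compact neighbourhood $P$ of $p^*$ with the following property. Let $\cN$ be a network over $\cR$ and $R > 0$. For every large integer $\chi$, and every $q \in \mathbb{Z}^4$ with $|q| \le 2L$, where $L = 4^\chi$, there is a script $w$ for $\cU$ such that:
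\begin{enumerate}
\item $\cU^w$ has the types and matrices of $\cN$, except that the last matrix is multiplied by $e^{q \cdot u}$. All kinks of $\cU^w$ of one type come from one stage of $\cU$.
\item $w$ simulates $\cN$ on radius $R$ at $p^*$, and at every $p \in P$ if $q = 0$. The orbits lie in $|x| < R_0$, and the scale is a constant times $N_0^{-2^\chi}$.
\item The number of passes in $w$ is independent of $q$ and at most $L\,{\rm poly}(\chi)$. At $p^*$, all products of consecutive matrices in a segment have norm at most $2^{{\rm poly}(\chi)}$.
\end{enumerate}
The constant and the polynomials depend on $\cN$.
\label{pr:program}
\end{proposition}

\begin{proof}
{\em Gates.} For $i = 1,2$ let $J_i$ be the rotation $(x_i,x_3) \mapsto (-x_3,x_i)$. We use the following finite set of gates:
\begin{itemize}
\item[(a)] $U_{ij}(\pm s)$ with $i,j \ge 3$, where $s$ is $1$ or one of the listed generators of $\cR$, and multiplication of $x_3$ by $\lambda_i^{\pm 1}$;
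\item[(b)] $J_1$ and $J_2$;
\item[(c)] the translations by $\pm e_3$;
\item[(d)] $J_1 \kappa J_1^{-1}$ for each type of kink;
\item[(e)] the scalars $1$ and $e^{\pm u_i}$.
\end{itemize}
Every element of $G$ is a product of gates (a) and (b).

Let $\rho_0 = N_0^{-2^\chi}$. For distinct $i,j,k \in \{3,4,5\}$, the commutator of $U_{ik}(s)$ and $U_{kj}(s)$ is $U_{ij}(s^2)$. So $U_{43}(\pm\rho_0)$ are words of length $4^\chi$ in the gates. An initial part of such a word is a product of at most four factors from each generation, so its norm is at most $\prod_{l \ge 0} (1 + N_0^{-2^l})^4 < 2$. One more commutator, with a gate (c), gives the translation by $\rho_0 e_4$.

Choose an integer $\Delta$ with all $\Delta a_j \in \cR^d$, and put $\rho = \Delta\rho_0$. Each $\Delta a_j$ is a sum of vectors $ge_4$ with $g \in G$. So each map $x \mapsto A_j\kappa_j(x) + \rho a_j$ is a word in the gates of length $O(L)$. After the last stage append $2L$ gates (e) for each $i$, with total product $e^{q \cdot u}$. The gate at any given position of the resulting word can be computed in time polynomial in $\chi$.

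{\em The Turing machine.} Its tape holds a description of $\cN$, the numbers $\chi$ and $q$, and a counter, in fields of fixed width, followed by work space. In one round it computes the gate indicated by the counter, advances the counter cyclically, and clears the work space. It then returns its head to the left end with the name of the gate in its state. This machine does not depend on $\cN$. A polynomial-time algorithm can be run in polynomial time with head movements that depend only on the length of the input \cite{ArBa09}. So we may assume that the duration of a round and the tape length $S$ are polynomial in $\chi$, and independent of $q$ and the counter.

Let $K \ge 8$ be a power of $2$ such that the tape symbols can be numbered within $\{1,\ldots,K/4\}$. Encode the strings to the left and right of the head, read outwards, by their base-$K$ expansions $x_1$ and $x_2$. The leading symbol of a string, or its emptiness, is determined by which of finitely many disjoint closed intervals contains the coordinate in its interior. A move of the head is an affine map with matrix ${\rm diag}(K^{\mp 1},K^{\pm 1},1,\ldots,1)$. This defines a machine in the sense of \S\ref{sec:machines}, with domains on which $|x_i| \le 3$ for $i \ge 3$.

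At the end of each round the machine applies the named gate. At that moment the left string is empty, so $J_1$ does not disturb the tape. The gate $J_2$ needs a subroutine. The head walks to the right end, multiplying $x_3$ by $K$ and $x_4$ by $K^{-1}$ at each move. There the right string is empty and $J_2$ is applied. The head then walks back with the reciprocal factors. The net effect on small displacements is exactly $J_2$.

Let $\cU$ be the network given by Lemma \ref{le:machine} for this machine. Let $P$ and $R_0$ be such that the lemma applies on $P$ and the orbits of all domains during one pass lie in $|x| < R_0$.

{\em The script.} The tape returns to its initial contents after the whole word has been applied, so it determines a periodic itinerary. Mark the gates (d) with $*$. The head moves of each round have total matrix $I$. Hence a displacement from the encoded tape is acted on by exactly our word of gates, which gives i) and iii).

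Start with a displacement of size at most $\rho R$ at any gate (d). Up to the next gate (d) it stays of size $O(\rho K^{2S})$, apart from a vector of norm less than $2$ in the coordinates $3,4,5$ during the translations. Since $\rho K^{2S} \to 0$ as $\chi \to \infty$, the orbit stays in the correct domains. The gates (e) are trivial if $p = p^*$ or $q = 0$, so ii) follows.
\end{proof}

\section{Following a word without adding errors}
\label{sec:lookup}

We shall design words of letters in which errors cancel. A machine must decide which letter comes next, and the decision must not add errors of its own.

Let $B$ be the group of signed permutation matrices of determinant one. For every vector $b$ and matrix $X$,
\begin{equation}
\sum_{g \in B} gb = 0, \qquad \sum_{g \in B} gXg^{-1} = \frac{|B|}{d}\,{\rm tr}(X)\,I.
\label{eq:average}
\end{equation}
The quarter turns in coordinate planes generate $B$. Fix an Euler circuit $s_1,\ldots,s_N$ of the corresponding Cayley graph and let $g_i = s_i \cdots s_1$. Then $g_N = I$, and for each generator $s$ the $g_i$ with $s_i = s$ run through $B$ once.

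A {\em closed path} is a cyclic sequence of letters $f_k$, repetitions allowed, together with {\em distinct} rational points $c_k$ such that $f_k(c_k) = c_{k+1}$ at $p^*$.

\begin{lemma}
For every closed path there is a machine with a periodic itinerary, divided into blocks, such that the $k^{\rm th}$ block performs $f_k$ on a neighbourhood of $c_k$ (up to a fixed shift of coordinates). Suppose the affine maps in the letters of the machine are perturbed. Then the $k^{\rm th}$ block performs a perturbation of $f_k$ that depends only on which letter $f_k$ is, and not otherwise on $k$. This is exact if only constant terms are perturbed. In general it holds for the matrices, up to scalar factors and terms of second order.
\label{le:lookup}
\end{lemma}

\begin{proof}
For each generator $s$ choose a non-zero integer vector $v_s$ that is fixed by $s$ and is not parallel to any $c_k - c_{k'}$. Let $R > 1 + \max |c_k|$ and $o_i = 10Ri\,v_{s_i}$. The states are the generators $s$ and the pairs $(f,s)$, where $f$ is a letter of the path.

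In state $s$ there is one domain for each $k$, namely a thin neighbourhood of the segment $c_k + [0,10RN]v_s$. A rational form that vanishes on $v_s$ separates these domains. The letter is the {\em lookup} $x \mapsto c_k + s(x - c_k)$, and the target state is $(f_k,s)$.

In state $(f,s)$ there is one domain for each $i$ with $s_i = s$, namely the cube of radius $R$ about $o_i$. For $i < N$ the letter is the translation by $o_{i+1} - o_i$, with target state $s_{i+1}$. For $i = N$ it is $x \mapsto f(x - o_N) + o_1$, with target state $s_1$.

Start in state $s_1$ at $c_k + o_1 + y$, with $y$ small. After the $i^{\rm th}$ lookup the point is $c_k + o_i + g_i y$. So after $2N$ steps it is $f_k(c_k + y) + o_1$, in state $s_1$. Only the lookups depend on $k$ other than through $f_k$. Each is used once at every element of $B$. By \eqref{eq:average}, errors in their constant terms cancel exactly, and errors in their matrices contribute only a scalar to first order.
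\end{proof}

The machine still follows its itinerary if the constant terms of the $f_k$ are changed slightly. By Lemma \ref{le:machine} it can be replaced by a network.

\section{Cancelling errors in the constant terms}
\label{sec:constants}

\begin{proposition}
For every network $\cN'$ over $\cR$ and every radius, there are a network $\cN$ over $\cR$ and a script $w$ that simulates $\cN'$ at $p^*$, with the following property. Let $p$ be near $p^*$ and change the constant terms of $\cN(p)$ slightly, in any way. Then the derived network is taken exactly to $\cN'(p)$ by a gauge change $y \mapsto c_j + \rho y$ that depends continuously on these data.
\label{pr:constants}
\end{proposition}

\begin{proof}
{\em Null words.} Take a letter $x \mapsto gx + b_g$ for each $g \in G$, and a letter $k_j(x) = \kappa_j(x - \vartheta_j e_1) + b_j$ for each stage of $\cN'$. Only finitely many will be used. Regard the $\vartheta_j$ and the entries of the $b_g$ and $b_j$ as variables. Let $\sigma$ be the letter with matrix $-I$. By moving the origin we may assume $\sigma(x) = -x$.

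A {\em null word} is a word in the affine letters and the pieces $k_j^\pm$ whose matrix is $I$. It is a translation by a vector of linear forms in the variables, with coefficients in $\cR$. Let $\cT$ be the set of these vectors. Concatenation shows that $\cT$ is closed under addition, and conjugation by $\sigma$ shows that it is closed under negation. Placing a null word between the letters $g^{-1}$ and $g$, and subtracting the null word formed by those two letters, shows that $\cT$ is invariant under $G$. Since $U_{ij}(s) - I = sE_{ij}$, it is invariant under all matrices over $\cR$.

Let $f(x) = Ax + b$ be an affine letter or a piece of some $k_j$, and let $\bar{f}$ be the letter with matrix $A^{-1}$. The null words $\bar{f} f$ and $\bar{f} \sigma f \sigma$ differ by $2A^{-1}b$, so $b \in \cT$. The constant terms of the pieces of $k_j$ differ by a unit multiple of $\vartheta_j e_1$. Hence $\cT$ contains {\em every} vector of linear forms in the variables.

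Let $\ell$ be the first entry of $b_I$, and choose an integer $\Delta \ge 1$ with all $\Delta a_j' \in \cR^d$. The $j^{\rm th}$ segment consists of $k_j$, marked $*$, then the letter with matrix $A_j'$, then a null word. We choose the null word so that the segment is
\begin{equation}
\vartheta_j e_1 + y \;\mapsto\; \vartheta_{j+1} e_1 + A_j' \kappa_j(y) + \ell \Delta a_j' \,,
\label{eq:segment}
\end{equation}
identically in $p$ and in the variables.

{\em Making the points distinct.} Before each unmarked letter of a segment insert a new letter $Z$, the translation by a new variable vector $z$. Call these letters markers. At the end of the segment remove their effects, in the order in which they were inserted, as follows. Suppose the current contribution of $z$ is $Wz$. Take three new letters $V,\bar{V},\sigma'$ with matrices $-W^{-1},-W,-I$ and variable constant terms, and apply in turn
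\begin{equation}
V,\; Z,\; \bar{V},\; \sigma',\; V,\; \bar{V},\; \sigma'.
\label{eq:remove}
\end{equation}
This word is the translation by $-Wz$, whatever the three new constant terms are. So \eqref{eq:segment} still holds.

Put $\ell = 0$ and $p = p^*$, and follow the closed orbit of $\vartheta_1 e_1$. Its points are distinct as linear functions of the remaining variables, for these reasons.
\begin{itemize}
\item The first two points of the $j^{\rm th}$ segment are $\vartheta_j e_1$ and $b_j$. All its other points involve new variables belonging to that segment.
\item The points inside \eqref{eq:remove} involve its three new constant terms. After each of the first six letters the coefficients of these are
\[
(I,0,0),\ (I,0,0),\ (-W,I,0),\ (W,-I,I),\ (0,W^{-1},-W^{-1}),\ (0,0,I),
\]
and the first two of these points differ by $z$.
\item Any two other points involve different sets of markers, unless they lie on the two sides of one original letter. In that case they differ because no letter is identically the identity map.
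\end{itemize}

Each unmarked use of $k_j^\pm$ follows a fresh marker. By choosing the markers in turn to be large multiples of $\pm e_1$, we make each such use occur on its proper side. This is an open condition, so we can also choose all variables rational with the points distinct. We now have a closed path.

Apply Lemma \ref{le:lookup}, change $\ell$ to a small positive rational, and apply Lemma \ref{le:machine}. By \eqref{eq:segment} we obtain a simulation with scale $\ell\Delta$. By Lemma \ref{le:lookup}, changing the constant terms of the network only changes the values of the variables, so \eqref{eq:segment} continues to hold.
\end{proof}

\section{Cancelling errors in the matrices}
\label{sec:matrices}

For an $\cR$-module $A$ let ${\rm sl}_d(A)$ denote the traceless matrices with entries in $A$. A {\em cocycle} is a map $c : G \to {\rm sl}_d(A)$ with $c(gh) = c(g) + g\,c(h)g^{-1}$. It is a {\em coboundary} if $c(g) = Y - gYg^{-1}$ for some $Y \in {\rm sl}_d(A)$. A derivation $\partial : \cR \to A$ gives a cocycle $c_\partial$, where $c_\partial(g)$ is the traceless part of $(\partial g)g^{-1}$.

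\begin{lemma}
Every cocycle is the sum of a coboundary and some $c_\partial$.
\label{le:rigid}
\end{lemma}

\begin{proof}
Since $|B|$ is a unit, averaging lets us subtract a coboundary so that $c$ vanishes on $B$. Then $c(g)$ commutes with every element of $B$ that commutes with $g$. Using diagonal elements of $B$, we find that $c(h)$ is diagonal for $h = {\rm diag}(2,1,\frac{1}{2},1,\ldots,1)$. We also find that for $V = U_{12}(s)$ the off-diagonal entries of $c(V)$ vanish, except possibly in positions $(1,2)$ and $(2,1)$.

The relation $hVh^{-1} = V^2$ gives
\[
c(h) + h\,c(V)h^{-1} - V^2 c(h) V^{-2} = c(V) + V c(V) V^{-1}.
\]
The $(2,1)$-entry reads $\frac{1}{2}c(V)_{21} = 2c(V)_{21}$, so $c(V)_{21} = 0$. The diagonal entries then show that the diagonal of $c(V)$ vanishes. Conjugating by $B$, we obtain $c(U_{ij}(s)) = \partial(s)E_{ij}$ for one function $\partial$. The relations $U_{ij}(s)U_{ij}(s') = U_{ij}(s+s')$ and $[U_{12}(s),U_{23}(s')] = U_{13}(ss')$ say that $\partial$ is a derivation.

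Now $c - c_\partial$ vanishes on the normal subgroup generated by the $U_{ij}(s)$. So its values commute with that subgroup and are scalar. They are traceless and $d$ is a unit, so they vanish.
\end{proof}

\begin{proposition}
Let $\cN'$ be a network over $\cR$ containing all six types. For every radius there are a network $\cN$ over $\cR$ and a script that simulates $\cN'$ at $p^*$, with the following property. Take $p = (\lambda,t)$ near $p^*$ and a small perturbation of $\cN(p)$ with $r = 0$. After a linear gauge change within $O(\ee)$ of the identity, the matrices of the derived network are positive multiples of
\[
\left( I + O(\ee^2) \right) A_j'(\lambda,t+\tau), \qquad \tau = O(\ee).
\]
\label{pr:matrices}
\end{proposition}

\begin{proof}
Scalar errors commute with everything, so we ignore them.

{\em Null words.} Take a letter for each $g \in G$, perturbed to $(I+X_g)g$. Take a letter for each kink $\kappa_j$ of $\cN'$, perturbed to $(I+X_j')\kappa_j(I+X_j)$. Let $F$ be the $\cR$-module of linear forms in the entries of these matrices $X$. To first order a word with matrix $g$ becomes $(I+X)g$. Its {\em error} is the traceless part of $X$, an element of ${\rm sl}_d(F)$.

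Define null words as in \S\ref{sec:constants}. Let $\cT$ be the set of their errors, and let $F_0 \subset F$ be spanned by the entries of these errors. We claim that
\begin{equation}
\cT = {\rm sl}_d(F_0).
\label{eq:T}
\end{equation}
Errors of null words add under concatenation. If $\omega$ is null, then by \eqref{eq:average} the word $\omega,s_1,\omega,s_2,\ldots,\omega,s_N$ has zero error. Deleting the first $\omega$ shows that $\cT$ is closed under negation. As before, $\cT$ is then invariant under conjugation by $G$.

The difference between conjugation by $U_{ij}(s)$ and by $U_{ij}(-s)$ is $2s\,{\rm ad}\,E_{ij}$. Also $({\rm ad}\,E_{ij})^2 X = -2X_{ji}E_{ij}$. Compose this rank-one map on both sides with maps ${\rm ad}\,E_{kl}$. Since $2d$ is a unit, the results span all $\cR$-linear maps of ${\rm sl}_d(\cR)$. So $\cT$ is invariant under all of them, which proves \eqref{eq:T}.

{\em The correction.} Modulo $F_0$ the errors of the letters $g \in G$ form a cocycle. Apply Lemma \ref{le:rigid} with $A = F/F_0$, and conjugate all letters by $I + Y$ to remove the coboundary. Then modulo $F_0$ the error of the letter $g$ is $c_\partial(g)$.

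Let $\kappa_j$ have type $i$. Modulo $F_0$ its two pieces have the same errors as the letters $I$ and $D_i$. So the traceless part of $X_j' + X_j$ has entries in $F_0$, and
\[
D_i X_j D_i^{-1} - X_j \equiv \frac{\partial\lambda_i}{\lambda_i} \left( E_{11} - \frac{1}{d} I \right) \pmod{F_0}.
\]
The left side has zero diagonal, so $\partial\lambda_i = 0$ for every $i$. Hence $\partial = \tau\,\partial/\partial t$ for a linear form $\tau$.

Write $X_j = X_j^0 + X_j^1$, where $X_j^1$ consists of the off-diagonal entries of the first row and column. Since $\lambda_i - 1$ is a unit, the same congruence shows that $X_j^1$ has entries in $F_0$. The map $I + X_j^0$ commutes with $\kappa_j$. So after a gauge change the kink letter is, to first order, $(I + X_j' + X_j^0)\kappa_j(I + X_j^1)$, and both factors have errors in ${\rm sl}_d(F_0)$.

The $j^{\rm th}$ segment begins with $\kappa_j$, marked $*$, followed by the letter $A_j'$. By \eqref{eq:T} we can append a null word after which the total error between this kink and the next marked kink is $\tau(\partial A_j'/\partial t)(A_j')^{-1}$. This is the required statement about matrices. Appending null words with zero error, or multiplying letters by scalars, does not affect it. We use this freedom to obtain a closed path.

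{\em Making the points distinct.} Before each unmarked kink insert a new letter with matrix $I$, which we call a marker. By \eqref{eq:T}, applied to the alphabet consisting of $G$ and the markers, we can append a null word without kinks that cancels their errors. Append Euler circuits until the length $H$ of the segment exceeds $N$. Finally append
\[
s_1,\; Y_j,\; s_2,\; Y_j,\; \ldots,\; s_N,\; Y_j,
\]
where $Y_j$ is a new letter with scalar matrix. This has zero error by \eqref{eq:average}.

Let $\Lambda$ be a large power of $\lambda_0$. Multiply every letter other than the $Y_j$ by $\Lambda^N$, and give $Y_j$ the matrix $\Lambda^{-(H+N)}I$. The matrix of the segment is still $A_j'$. Only the markers and the $Y_j$ will have constant terms.

Work at $p^*$. Let $W_k$ be the product of the first $k$ matrices of the segment. It is a fixed matrix times a power of $\Lambda$. Before the first $Y_j$ the exponents increase strictly. After the $i^{\rm th}$ use of $Y_j$ the exponent is $(N-i)H$, and one letter later it is $(N-i)H + N$. So from the first $Y_j$ onwards the exponents are also distinct.

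Choose points $\pi_j \in \Sigma$ at which the segments are to start. The constant term $b$ of $Y_j$ contributes $W_k S_k b$ to the $k^{\rm th}$ point, where $S_k$ is the sum of the $W_l^{-1}$ over the uses of $Y_j$ so far. Each non-empty sum is dominated by its last term, so it is invertible for large $\Lambda$. Let $S$ be the complete sum. There is a unique $b$ for which the segment sends $\pi_j$ to $\pi_{j+1}$.

With this $b$, the points of the segment are affine functions of $\pi_j$ and $\pi_{j+1}$. For every point other than the endpoint $\pi_{j+1}$, the coefficient of $\pi_j$ is
\[
W_k \left( I - S_k S^{-1} \right) = W_k \left( I + O(\Lambda^{-1}) \right).
\]
The coefficient of $\pi_{j+1}$ is zero before the first $Y_j$ and invertible afterwards. So for large $\Lambda$ the points of one segment are distinct functions on $\Sigma \times \Sigma$. Points of different segments are also distinct functions of $(\pi_1,\ldots,\pi_m)$. Indeed $m \ge 3$, so one of the two segments starts at a point on which the other does not depend.

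Fix the $\pi_j$ and choose the markers in turn so that each unmarked kink is met on its proper side. This does not involve $b$, because the kinks precede the first $Y_j$. Then move the $\pi_j$ slightly so that all points are rational and distinct. Apply Lemma \ref{le:lookup} to this closed path. Change each $b$ so that $\pi_j$ is sent to $\pi_{j+1} + \rho a_j'(p^*)$, with $\rho > 0$ small and rational, and apply Lemma \ref{le:machine}. This gives the simulation. By Lemma \ref{le:lookup} the calculation of errors applies to it, and since all identities between matrices hold over $\cR$, it applies at every $p$ near $p^*$.
\end{proof}

\section{One step of renormalisation}
\label{sec:step}

Let $\cU'$ be $\cU$ with $t$ replaced by $t/2$. By Proposition \ref{pr:constants} some network $\cN_1$ simulates $\cU'$ on radius $4R_0$. By Proposition \ref{pr:matrices} some network $\cN_2$ simulates $\cN_1$. By Proposition \ref{pr:program}, $\cU$ simulates $\cN_2$. Choosing each radius to contain the orbits needed, we obtain for each $\chi$ and $q$ a script by which $\cU$ simulates $\cU'$ at $p^*$.

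Let $\rho$ be its scale and $T$ its number of passes. Let $M$ be $d$ times the number of passes of $\cN_2$ that it contains. Then $M$ is independent of $\chi$, $T \le L\,{\rm poly}(\chi)$, and $\rho$ is a constant times $N_0^{-2^\chi}$.

\begin{proposition}
For every large $\chi$ we have $2T \le L^2$, and there are $C,\delta_* > 0$ with the following property. Suppose $f$ carries a perturbation of $\cU(p)$ on radius $R_0$ with remainder $(\nu,\zeta)$, where $\nu \le \zeta$ and
\[
|p - p^*|,\; \ee,\; r,\; \gamma,\; \zeta \le \delta_* \,.
\]
Then for each $q \in \mathbb{Z}^4$ with $|q| \le 2L$, $f$ carries a perturbation of $\cU(p')$ on radius $R_0$ with remainder $(\nu/4,\zeta/4)$, where
\begin{gather}
|\lambda' - \lambda| \le Cr, \qquad |t' - t/2| \le C\ee, \qquad r' \le C\nu, \qquad \ee' \le C(\ee^2 + r + \nu), \label{eq:step1} \\
|\Theta' - T\Theta - M q \cdot u| \le C(r + \nu), \label{eq:step2} \\
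\gamma' \le C \left( |\Theta| + |q \cdot u| + \ee^2 + r + \nu \right). \label{eq:step3}
\end{gather}
\label{pr:step}
\end{proposition}

\begin{proof}
Constants in $O(\cdot)$ may depend on $\chi$. For small $\delta_*$ all prescribed signs are obeyed, and all changes of coordinates made after the initial scaling by $\rho$ are close to the identity.

{\em The piecewise-affine part.} Suppose first that $r = 0$, and derive the three networks in turn. The first is a perturbation of $\cN_2(p)$ whose matrices are correct up to scalars and $O(\ee)$. By Proposition \ref{pr:matrices}, the second is gauge equivalent to a perturbation of $\cN_1(\lambda,t+\tau)$ whose matrices are correct up to scalars and $O(\ee^2)$.

Determinants multiply and do not depend on $t$. So the total determinant error of this second network is $O(|\Theta| + |q \cdot u|)$. A scalar gauge change shares this error equally among the stages. The network is then within $O(\ee^2 + |\Theta| + |q \cdot u|)$ of one that differs from $\cN_1(\lambda,t+\tau)$ only in its constant terms. Proposition \ref{pr:constants} now shows that the third network is gauge equivalent to a perturbation of $\cU(\lambda,(t+\tau)/2)$ with
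\[
\ee' = O(\ee^2), \qquad \gamma' = O(\ee^2 + |\Theta| + |q \cdot u|), \qquad \Theta' = T\Theta + Mq \cdot u.
\]

If $r \ne 0$, the derived network changes by $O(r)$. All its kinks of type $i$ come from one stage of $\cU$, so they have exactly the same slope. We take this slope as $\lambda_i'$, so that $r' = 0$.

{\em The remainder.} Compose the maps $F_j^\pm$ along a segment of the script, starting within $4R_0\rho$ of $c_j$. This gives two smooth maps and a switching function. Let $\Gamma$ denote bounds of the form $2^{{\rm poly}(\chi)}$. For small $\delta_*$, Proposition \ref{pr:program} bounds the length of the segment and all products of Jacobian matrices along it by $\Gamma$. We take $\delta_* \le \rho^2$. By the chain rule:
\begin{itemize}
\item The $x$-components are within $O(\nu)$ in $C^1$ of the derived stage. Their $z$-derivatives, and the H\"older seminorms of their derivatives, are at most $\Gamma\nu$. The same holds for the switching function.
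\item The $z$-components have $C^{1,\alpha}$ norm at most $\Gamma\zeta$ after each stage.
\end{itemize}

The last stage of the segment is unmarked. Let $e(x,z)$ be its $z$-component and $A$ the affine piece of the network that it uses. Let $Z_{j+1}$ be the first order Taylor polynomial of $x \mapsto e(A^{-1}x,0)$ at $c_{j+1}$. The $z$-input to this stage has size at most $\zeta$ and derivative at most $\Gamma\zeta$, and the $x$-output is within $\Gamma\rho$ of $c_{j+1}$. Hence $z - Z_{j+1}(x)$, evaluated at the end of the segment, has size at most $\Gamma\zeta(\rho^{1+\alpha} + \zeta)$. Its derivative is at most $\Gamma\zeta(\rho^\alpha + \zeta)$, and the H\"older seminorm of its derivative is at most $\Gamma\zeta$.

Use the new coordinates
\[
x = c_j + \rho y, \qquad z = Z_j(x) + s\rho z',
\]
where $s > 0$ is a constant, and divide the switching function by $\rho$. The new $z'$-components have $C^{1,\alpha}$ norm at most $\Gamma s^{-1}\zeta(\rho^\alpha + \zeta/\rho)$.

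Choose a point near $y = 0$, $z' = 0$ on the switching surface. Take the first order Taylor polynomials in $y$ of the $y$-components and of the switching function at this point. They approximate these functions to within $\Gamma\nu(\rho^\alpha + s)$ in $C^{1,\alpha}$. Fix $\Gamma$ to cover both estimates and put $s = 1/(32\Gamma)$. Since $\Gamma^2\rho^\alpha \to 0$ as $\chi \to \infty$, for large $\chi$ the two bounds are at most $\zeta/16$ and $\nu/16$.

Because $f$ is continuous, the Taylor polynomials define a continuous two-piece affine map. It is within $O(\nu)$ of the derived stage. An affine change of $y$ of size $O(\nu)$ makes its switching function $y_1$ and makes the jump in its derivative that of a kink. We then have a network within $O(\nu)$ of the derived one. Apply the gauge change from the first part of the proof. This gives \eqref{eq:step1}--\eqref{eq:step3}. The last two changes of coordinates are near the identity, so the remainder is at most $(\nu/4,\zeta/4)$.
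\end{proof}

\section{Driving the errors to zero}
\label{sec:zero}

By \eqref{eq:step2} the error $\Theta$ is multiplied by $T$ at each step, and we must counteract this with $q$. Say that a pair $(u,u')$ has {\em scale} $\delta$ if $|u|/\delta$ and $|u'|/(L\delta)$ lie in $[\frac{1}{2},2]$.

\begin{lemma}
If $(u,u')$ has scale $\delta$ and $|\Theta| \le 2M\delta$, there are integers $|q|,|q'| \le 2L$ with $|T\Theta + M(qu + q'u')| \le M\delta$.
\label{le:tune}
\end{lemma}

\begin{proof}
We have $|T\Theta/M| \le L^2\delta$. A suitable multiple of $u'$ reduces this quantity to at most $L\delta$. A suitable multiple of $u$ then reduces it to at most $\delta$.
\end{proof}

This keeps $\Theta$ bounded but does not make it small. Indeed $\Theta$ and the $u_i$ might be commensurable, and our step does not create new slopes. To create them we use two spare dimensions.

Fix an even $d \ge 6$ and let $N_0 = (d+2)!$. Write $\cU_d$ and $\cU_{d+2}$ for the programmable networks in dimensions $d$ and $d+2$. Fix $\chi$, $C$, $\delta_*$ and $P$ to serve in both dimensions, with the $\delta_*$-neighbourhood of $p^*$ inside $P$. The numbers $T$, $M$ and $R_0$ are those of the dimension in use.

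\begin{proposition}
There exist $p^0$ and $\sigma > 0$ with the following property. Suppose $f$ carries $\cU_{d+2}(p^0)$ on radius $R_0$ with remainder $(\sigma,\sigma)$. Then for every $\eta > 0$, $f$ carries a perturbation of $\cU_d(p)$ on radius $R_0$, for some $p \in P$, with $\ee,r,\gamma,\nu,\zeta < \eta$.
\label{pr:zero}
\end{proposition}

\begin{proof}
We choose small positive constants $\delta,\beta,\delta',\sigma$ in this order, each small in terms of those before it and independently of $\eta$. Here $\beta$ stands for a fixed negative power of $\lambda_0$. Let $p^0$ have $\lambda_0 = 2$, $\lambda_5 = -1$, $t = \delta'$, and $u = (\delta,L\delta,\delta',L\delta')$.

{\em Phase 1: exact matrices up to scalars.} Apply Proposition \ref{pr:step} repeatedly in dimension $d+2$. Take $q_1 = q_2 = 0$ and choose $q_3,q_4$ by Lemma \ref{le:tune}. By induction, after $k$ steps,
\[
\nu = \zeta = 4^{-k}\sigma, \qquad r \le 4C \cdot 4^{-k}\sigma, \qquad \ee \le 8C(4C+1)\,4^{-k}\sigma,
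\]
\[
|\Theta| \le 2M\delta', \qquad \gamma = O(\delta'), \qquad |\lambda - \lambda^0| = O(\sigma), \qquad t = 2^{-k}(\delta' + O(\sigma)).
\]
Indeed the first line follows from \eqref{eq:step1}. The change in $\lambda$ is then summable, so $(u_1,u_2)$ and $(u_3,u_4)$ keep their scales. The error term in \eqref{eq:step2} is less than $M\delta'$, and \eqref{eq:step3} bounds $\gamma$. So we may stop with $t$ positive and arbitrarily small, and with $\ee,r,\nu,\zeta = o(t)$ as $k \to \infty$.

{\em Phase 2: new slopes.} Write points of $\R^{d+2}$ as $(x,z)$ with $z \in \R^2$. Let $A_j\kappa_j + a_j$ be the stages of $\cU_d$, with $\lambda_3$ and $\lambda_4$ replaced by $\lambda_0$ throughout. Put $t_j = t$ if the original type of the stage is $3$, and $t_j = Lt$ if it is $4$. For these stages let $P_j$ act on $(x_1,z_1)$ by
\[
P_j = \begin{bmatrix} 1 & t_j \\ -1 & 1 - t_j \end{bmatrix},
\]
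which is a product of elementary matrices. For the other stages let $P_j = I$. Consider the network over $\cR$ in dimension $d+2$ with kinks $\kappa_j$, matrices $P_{j+1}(A_j \oplus \beta^2 I)P_j^{-1}$, and constant terms $P_{j+1}(a_j,0)$.

In the charts $P_j(x,\beta z)$ the $z$-components of its stages are $O(\beta)$. For a stage of original type $3$ or $4$ the $x$-component is
\[
A_j \left( x + (\lambda_0 - 1)(1 - t_j) \max(x_1 + \beta t_j z_1,0)\,e_1 \right) + a_j \,.
\]
For the other stages it is $A_j\kappa_j(x) + a_j$. So up to an error $O(\beta t)$, with a constant independent of $\beta$, we have a network in dimension $d$ with the new slopes
\begin{equation}
\lambda_3 = \lambda_0 - (\lambda_0-1)t, \qquad \lambda_4 = \lambda_0 - (\lambda_0-1)Lt.
\label{eq:newSlopes}
\end{equation}
Let $p$ now have these values of $\lambda_3$ and $\lambda_4$. This network is within $O(t)$ of $\cU_d(p)$.

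Simulate the $(d+2)$-dimensional network by $\cU_{d+2}$, using Proposition \ref{pr:program} with $q = 0$ and a large radius. This script is fixed before $\delta'$ is chosen. Apply Lemma \ref{le:continuity} to the outcome of Phase 1, and count $z$ among the remaining $n-d$ coordinates. The scalar and constant errors are $O(\delta')$. All other errors in the $x$-components are $o(t)$, and we put them in the remainder. Thus, for large $k$, $f$ carries a perturbation of $\cU_d(p)$ with
\[
r = 0, \quad \ee = O(t), \quad \gamma,|\Theta| = O(\delta'), \quad \nu \le C_1\beta t, \quad \nu \le \zeta \le \delta_* \,,
\]
where $C_1$ is independent of $\beta$. In particular $|\Theta| \le 2M\delta$. The pair $(u_1,u_2)$ still has scale $\delta$. By \eqref{eq:newSlopes} the pair $(u_3,u_4)$ has scale $\hat{\delta} = t/2$, with room to spare. We keep the symbol $\hat{\delta}$ for this fixed number.

{\em Phase 3: steering the determinant.} Now apply Proposition \ref{pr:step} repeatedly in dimension $d$. By \eqref{eq:step1}, the quantities $\ee,r,\nu,\zeta$ tend to zero. Also $r$, $\nu$ and the total change in $\lambda$ are $O(\beta\hat{\delta})$, with constants independent of $\beta$. So both pairs keep their scales. It remains to choose $q$ at each step.

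Let $\Theta_k$ be the value of $\Theta$ after $k$ steps of this phase, and let $\bar{u}_1,\bar{u}_2$ be the initial values of $u_1,u_2$. By Lemma \ref{le:tune} there are integers $q_{1,k},q_{2,k}$ for which the sequence
\[
\xi_0 = \Theta_0, \qquad \xi_{k+1} = T\xi_k + M(q_{1,k}\bar{u}_1 + q_{2,k}\bar{u}_2),
\]
stays in $[-2M\delta,2M\delta]$. Choose $J$ with $T^{-J}\delta \le \hat{\delta}$. For $k \le J$ put $\xi_k^* = \xi_k - T^{k-J}\xi_J$, so that $\xi_J^* = 0$. For $k \ge J$ put $\xi_k^* = 0$ and reset $q_{1,k} = q_{2,k} = 0$. Then $\xi_k^*$ obeys the same recurrence as $\xi_k$ for all $k$, and $|\Theta_0 - \xi_0^*| \le 2M\hat{\delta}$.

Use $q_{1,k}$ and $q_{2,k}$ at step $k$. By \eqref{eq:step2},
\[
\Theta_{k+1} - \xi_{k+1}^* = T(\Theta_k - \xi_k^*) + M(q_3u_3 + q_4u_4) + O(\beta\hat{\delta}).
\]
For small $\beta$ the last term is at most $M\hat{\delta}$. So by Lemma \ref{le:tune} we can choose $q_3$ and $q_4$ to keep $|\Theta_k - \xi_k^*| \le 2M\hat{\delta}$ for all $k$.

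Throughout, $\Theta$ and $q \cdot u$ are $O(\delta)$, so by \eqref{eq:step3} the hypotheses of Proposition \ref{pr:step} continue to hold. For $k \ge J$ they are $O(\hat{\delta})$, so eventually $\gamma = O(\hat{\delta})$. Since Phase 1 can be run until $\hat{\delta}$ is as small as we wish, the proof is complete.
\end{proof}

\section{Proofs of Theorem \ref{th:main} and Corollary \ref{co:chaos}}
\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $d \ge \max(6,2d_0+1)$ even. Let $U$ be given by Lemma \ref{le:embed} for $\cU_{d+2}(p^0)$ and the number $\sigma$ of Proposition \ref{pr:zero}. This gives i), and it shows that Proposition \ref{pr:zero} applies for all small $\mu > 0$. Fix such a $\mu$, and fix $\Phi$ and $\eta$.

Approximate $\Phi$ in $C^1$ by a polynomial map. This is a finite sum of terms $v\,g(\xi(x))$, with $v$ a vector, $\xi$ a linear form, and $g$ a polynomial in one variable. Replace each $g$ by a fine piecewise-linear interpolant. We obtain a map
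\[
\Psi(x) = \Psi_0(x) + \sum_i v_i \max(\xi_i(x) - \vartheta_i,0),
\]
with $\Psi_0$ affine, that is within $\eta/2$ of $\Phi$. For a fine mesh its derivative is within $\eta/2$ of ${\rm D}\Phi$, whichever piece is used for each term with $\xi_i(x) = \vartheta_i$.

Fix $p \in P$, and write the first $2d_0+1$ coordinates of $\R^d$ as $(a,x,x')$, with $a \in \R$. There is a real network with kinks of type $0$ whose pass sends every point to $(0,\Psi(x),0)$, with any further coordinates zero. Its first stage ignores its kink, clears $x'$, and sets $a = \xi_1(x) - \vartheta_1$. Each later stage recovers one term of $\Psi$ from the kink acting on $a$, adds it to $x'$, and loads the next value of $a$. The last stage also moves the result into $x$ and clears the other coordinates. All matrices of this network are singular.

The closure of $G$, evaluated at $p$, contains ${\rm SL}_d(\R)$ and $\lim_{k \to \infty} D_0^{-k} = {\rm diag}(0,1,\ldots,1)$. So it contains every singular matrix. Hence our network can be approximated arbitrarily well by $\cN(p)$ with $\cN$ over $\cR$.

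In a small perturbation of our network, with a small remainder, the sign at the $i^{\rm th}$ kink can differ from that of $\xi_i(x) - \vartheta_i$ only when this number is close to zero. So for a good enough approximation the pass and all its Jacobians are within $\eta$ of $\hat{\Phi}$ and ${\rm D}\hat{\Phi}$ on the unit cube, after reordering coordinates. This remains true for nearby $p$ and under further small perturbations and remainders. By compactness, finitely many networks $\cN$ serve for all $p \in P$.

For each of these, fix a simulation by $\cU_d$ with $q = 0$ and a large radius, using Proposition \ref{pr:program}. By Proposition \ref{pr:zero}, $f$ carries perturbations of $\cU_d(p)$, with $p \in P$, whose errors and remainders are arbitrarily small. By Lemma \ref{le:continuity}, $f$ therefore carries a sufficiently small perturbation of the appropriate $\cN(p)$, with sufficiently small remainder. One pass of it is the required rescaled iterate.
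\end{proof}

\begin{proof}[Proof of Corollary \ref{co:chaos}]
Embed finitely many disjoint $k$-tori in the interior of $[-1,1]^{d_0}$, with disjoint closed tubular neighbourhoods having product coordinates $(\theta,v)$. Choose $\Phi$ so that on the $j^{\rm th}$ tube $\Phi(\theta,v) = (K_j\theta,0)$, where $K_j = 2^{4^j}$ and $j \ge 1$.

For small $\eta$, the rescaled iterate maps the product of each tube with $[-1,1]^{n-d_0}$ into its interior. In the product coordinates its Jacobians are close to $K_jI \oplus 0$. They therefore preserve a cone about the $\theta$-directions, stretch vectors in this cone by at least $K_j/2$, and have norm at most $2K_j$. So each tube gives an attracting set with $k$ positive exponents. On it the growth rate of the Jacobians of $f$ lies in
\[
\frac{\log 2}{\tau} \left[ 4^j - 1,\, 4^j + 1 \right].
\]
Attracting sets with disjoint intervals are disjoint. The ratio of the endpoints of each interval is at most $\frac{5}{3}$, while across each gap between consecutive intervals the ratio is at least $3$.

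Suppose we have already found $l$ such sets, possibly with different values of $\tau$. Repeat the construction with $l+1$ tubes. Each old interval meets at most one new interval, so some new set is disjoint from all the old ones. Induction gives infinitely many.
\end{proof}

\section{Discussion}
\label{sec:conc}

We have shown that a BCB can take a stable fixed point to a map displaying all dynamics of a prescribed dimension, and that neither a small change of parameters nor the addition of higher order terms prevents this. In particular, in high dimensions one open set of parameter values gives infinitely many chaotic attractors, where \cite{Si22} gives a separate open set for each finite number. No classification of these BCBs by a finite list of attractors is possible, even for generic parameter values.

The switching manifold is essential to the argument. A kink looks the same at every scale, so we can magnify all directions equally and retain it, while smooth nonlinear terms fade. For this reason the result says nothing about Palis's conjecture \cite{Pa00} that smooth maps with finitely many attractors are dense. It does show that the corresponding statement fails for continuous piecewise-smooth maps, and already within the normal form.

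The dimension $n$ produced by the proof is enormous, the set $U$ is tiny, and we have not estimated either. The least dimension in which universality holds on an open set is unknown to us, and our method does not reach $n = 2$. We also used the H\"older condition to make the remainder decay geometrically. We do not know whether the theorem holds when the higher order terms are merely $C^1$.

\end{document}
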